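\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\bG}{{\mathbf{G}}}
\newcommand{\bH}{{\mathbf{H}}}
\newcommand{\bK}{{\mathbf{K}}}
\newcommand{\bM}{{\mathbf{M}}}
\newcommand{\bT}{{\mathbf{T}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\Irr}{{\operatorname{Irr}}}
\newcommand{\GL}{{\operatorname{GL}}}
\newcommand{\GU}{{\operatorname{GU}}}
\newcommand{\SL}{{\operatorname{SL}}}
\newcommand{\St}{{\operatorname{St}}}
\newcommand{\tw}[1]{{}^#1\!}
\let\eps=\epsilon

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Equal Height Zero Degrees in Quasi-Simple Groups}
\author{Claude}
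\date{Autonomous unpublished manuscript}

\begin{abstract}
Malle and Navarro proved, with two families of possible exceptions, that a
block of a finite quasi-simple group whose height zero characters have a common
degree is nilpotent with abelian defect groups. We give a shorter proof, in
which no exceptions arise. The main point is that Brauer's congruence for
height zero characters, applied to Deligne--Lusztig characters, is preserved
by Jordan decomposition. Thus neither a Jordan decomposition of blocks nor any
knowledge of quasi-isolated blocks is needed.
\end{abstract}

\maketitle

\section{Introduction}

In the nilpotent blocks of M.~Brou\'e and L.~Puig (\cite{BP}) the characters of
height zero all have one degree. G.~Malle and G.~Navarro suggested that the
converse might hold, and their main result (\cite[Thm.~6.1]{MN}) confirms this
for quasi-simple groups, where such blocks even have abelian defect groups.
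They left open the spin blocks of $2.\fA_n$ for $n\ge14$, and the
quasi-isolated blocks of exceptional groups at bad primes. The former were
settled by J.-B.~Gramain (\cite{Gr}), and the latter by R.~Kessar and G.~Malle
(\cite[Thm.~1.5]{KM13}) after determining all of these blocks.

\smallskip
Our purpose is to give a simpler proof. The difficulty lies with groups of Lie
type in non-defining characteristic. In \cite{MN} an arbitrary block is
replaced by a unipotent one, using the theorems of Bonnaf\'e--Rouquier
\cite{BR} and Enguehard \cite{En08}. Unipotent degrees are then compared by
means of Schur elements of cyclotomic Hecke algebras and an analysis of
coincidences between values of degree polynomials. We dispense with both steps.

\smallskip
Instead of matching blocks, we match one integer. By a congruence of Brauer, a
virtual character has a constituent of height zero in a given block as soon as
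a certain character sum is prime to $p$. For Deligne--Lusztig characters this
sum is easily computed, and it is the same on both sides of Jordan
decomposition, up to a $p'$-factor (Lemma~\ref{lem:transfer}). Whether $p$ is
bad or the block is quasi-isolated plays no role. It then suffices to exhibit
suitable combinations of Deligne--Lusztig characters for the unipotent blocks
of simple groups. As in \cite{MN}, we rely on the classification of these
unipotent blocks. Neither direction of the Height Zero Conjecture is assumed.

\smallskip
Several ideas are borrowed. The idea of separating degrees by their parts at
the defining prime comes from \cite{MN}. Formula~(\ref{eq:d1}) is familiar from
the work of Brou\'e--Michel and Hiss, and our use of $p$-elements with Levi
centraliser follows Cabanes--Enguehard (see \cite{CE}, \cite{CE94}). For
alternating groups and their double covers we take the partitions chosen in
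\cite{MN} and \cite{Gr}, and only shorten the computation of their degrees. A
combinatorial proof of the relative hook formula of \cite{MN} was given earlier
in \cite{BGO}.

\smallskip
One step is not simplified. For the sporadic groups, the Tits group and the
exceptional covering groups, the result is read off from their character
tables. This finite inspection is the one reported in \cite{MN}, and we have
not repeated it.

\section{EHZD blocks and height zero characters}

Let $B$ be a $p$-block of a finite group $G$, with defect group $D$. Our
notation follows \cite{N}. The defect $d(\chi)$ of $\chi\in\Irr(G)$ is given by
$p^{d(\chi)}=|G|_p/\chi(1)_p$, and $d(B)$ is the defect of $B$. As in
\cite{MN}, we call $B$ {\bf EHZD} if the characters in $\Irr_0(B)$ have a
common degree.

For a class function $\theta$, let $\theta_B$ be its component in $B$, and let
$\theta^0$ agree with $\theta$ on $p$-regular elements and vanish elsewhere.
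For $\chi\in\Irr(G)$ put
$$[\theta,\chi]:=\frac{|G|}{\chi(1)}\,\langle\theta^0,\chi\rangle .$$
We say that a virtual character $\theta$ of $G$ {\bf has height zero in $B$}
if $\theta_B(1)_p=|G:D|_p$. In that case some constituent of $\theta$ lies in
$\Irr_0(B)$.

\begin{lem}[Brauer]   \label{lem:brauer}
 Let $\theta$ be a virtual character and $\chi\in\Irr(B)$. Then
 $[\theta,\chi]=[\theta_B,\chi]$ is an integer. It is prime to $p$ if and only
 if $\theta$ has height zero in $B$.
\end{lem}

\begin{proof}
The equality is block orthogonality. The number $[\theta,\chi]$ is rational, and
is the value of the central character of $\chi$ at
$\sum_x\theta^0(x)x^{-1}$. So it is an integer whose residue modulo $p$ does
not depend on $\chi\in\Irr(B)$. Take $\chi$ of height zero. Then
$$[\theta,\chi]=\sum_{\xi\in\Irr(B)}\langle\theta,\xi\rangle
  \frac{\xi(1)}{\chi(1)}\,[\chi,\xi]\equiv
  \frac{\theta_B(1)}{\chi(1)}\,[\chi,\chi]\pmod p,$$
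and $[\chi,\chi]$ is prime to $p$ by \cite[(3.24)]{N}.
\end{proof}

The following facts are in \cite[Ch.~9]{N} and \cite[Lemma~2.2]{Mu}.

\begin{lem}   \label{lem:cliff}
 {\rm(a)} Let $B$ cover the block $b$ of a normal subgroup. Every character
 in $B$ lies over one in $b$, and every character in $b$ lies under one in $B$.
 A character lying under one of height zero has height zero.

 {\rm(b)} Let $Z\le Z(G)$, and let $B$ contain the block $\bar B$ of $G/Z$.
 Then $\Irr(\bar B)$ consists of the characters in $B$ that are trivial on
 $Z_p$, and inflation preserves heights. If $\bar B$ has defect zero, then all
 characters in $B$ have height zero.
\end{lem}

\section{Quasi-Simple Groups}

The rest of the paper proves the following theorem, which contains
\cite[Thm.~6.1]{MN}.

\begin{thm}   \label{main}
 Let $G$ be a finite quasi-simple group, $p$ a prime and $B$ an EHZD $p$-block
 of $G$. Then $B$ is nilpotent and has abelian defect groups.
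\end{thm}

By Okuyama and Tsushima \cite[Prop.~1 and Thm.~3]{OT}, a block in which
{\sl all} irreducible characters have the same degree has abelian defect groups
and inertial index one. Such a block is nilpotent by \cite[(1.ex.3)]{BP}. So
it is enough to show that every block $B$ of a quasi-simple group satisfies:
\begin{itemize}
 \item[$(*)$] either $\Irr(B)=\Irr_0(B)$, or $\Irr_0(B)$ contains two
  characters of different degrees.
\end{itemize}
Blocks of defect at most one satisfy the first alternative. By the
classification of finite simple groups, the remaining cases are covered by
Propositions~\ref{prop:def}, \ref{prop:alt}, \ref{prop:spin}
and~\ref{prop:spor} and Corollary~\ref{cor:cross}.

\section{Unipotent blocks}

Let $\bH$ be a connected reductive group in characteristic $r\ne p$, and $F$ a
Steinberg endomorphism whose eigenvalues on the character lattice have absolute
value $q$. We write $H=\bH^F$, and similarly for $F$-stable subgroups. We
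abbreviate $R_\bT^\bH(1)$ to $R_T^H$. By a {\bf uniform character} we mean a
virtual character that is a $\QQ$-linear combination of the $R_T^H$. The
trivial character and the Steinberg character $\St$ are examples.

Lusztig induction commutes with $\theta\mapsto\theta^0$ (see
\cite[12.6]{DM}). In particular,
\begin{equation}   \label{eq:d1}
 R_\bT^\bH(\theta)^0=\frac{1}{|T|_p}\sum_\zeta R_\bT^\bH(\theta\zeta),
\end{equation}
where $\zeta$ runs over the linear characters of $T$ of $p$-power order. If
$\psi$ is a unipotent character, it follows that
\begin{equation}   \label{eq:bracket}
 [R_T^H,\psi]=\frac{|H|}{\psi(1)}\cdot\frac{\langle R_T^H,\psi\rangle}{|T|_p}.
\end{equation}

\subsection{Degrees and families}
We recall some of Lusztig's results (see \cite[Ch.~4]{Lu84},
\cite[Ch.~13]{Ca}). The degree of a unipotent character is
$\psi(1)=q^{a_\psi}f_\psi(q)/n_\psi$. Here $f_\psi$ is a monic polynomial whose
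zeros are roots of unity, and $n_\psi$ is a positive integer (an algebraic
integer for Suzuki and Ree groups). These data and the multiplicities
$\langle R_T^H,\psi\rangle$ do not depend on $q$ or on the isogeny type. The
unipotent characters fall into families, on which $a_\psi$ is constant. The
part of a uniform character that lies in one family is again uniform.

\begin{lem}   \label{lem:div}
 If $\psi$ occurs in $R_T^H$, then $n_\psi|T|$ divides $|H|/\psi(1)$ in the
 ring of algebraic integers. In particular, $p^{d(\psi)}\ge|T|_p$.
\end{lem}

\begin{proof}
Let $m=\langle R_T^H,\psi\rangle\ne0$ and write
$|H|/(\psi(1)|T|)=n_\psi g(q)$. Then $g$ is a quotient of monic polynomials
whose zeros are $0$ or roots of unity. Since (\ref{eq:bracket}) is an integer
for every prime $p\ne r$, so is $m\,n_\psi g(q)$. Replacing $F$ by $F^k$, with
$k\equiv1$ modulo a suitable integer, we see that $m\,n_\psi g(q^k)$ is an
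integer for infinitely many $k$. A rational function with integer values at
infinitely many integers is a polynomial. (For Suzuki and Ree groups use the
variable $q/\sqrt r$.) So $g$ is a polynomial, and $g(q)$ is an algebraic
integer.
\end{proof}

\begin{lem}   \label{lem:fam}
 Let $\bH$ be simple and $F$ a Frobenius map. Let $\cF$ be a family other than
 the largest one in types $G_2$, $F_4$ and $E_8$.
 \begin{enumerate}
  \item[\rm(a)] Either $n_\psi$ is constant on $\cF$, or $\bH$ is of type $E$
   and $n_\psi$ takes the values $2,3,6$.
  \item[\rm(b)] Each $\mu\in\cF$ has multiplicity $\pm1$ in a uniform character
   $\eta_\mu$ supported on $\cF$. Unless $n_\mu=6$, all constituents $\psi$ of
   $\eta_\mu$ have $n_\psi=n_\mu$.
 \end{enumerate}
\end{lem}

\begin{proof}
We use the Fourier matrices (\cite[Thm.~4.23]{Lu84}, \cite[13.6]{Ca}). If
$\cF$ is not attached to the group $\fS_3$, then $n_\psi$ is a constant $2^k$.
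In this case $2^k$ times the special almost character is a signed sum of all
members of $\cF$.

Otherwise $\bH$ is of type $E$, and the members of $\cF$ are labelled
$$(1,1),\ (1,\rho),\ (1,\eps),\ (g_2,1),\ (g_2,\eps),\ (g_3,1),\
  (g_3,\vartheta),\ (g_3,\vartheta^2),$$
with $n_\psi=6,3,6,2,2,3,3,3$. The almost characters on the left below are
uniform, and up to signs we have
$$\begin{aligned}
 R_{(1,1)}+2R_{(1,\rho)}+R_{(1,\eps)}&=(1,1)+2(1,\rho)+(1,\eps),\\
 R_{(1,\rho)}-R_{(g_3,1)}&=(1,\rho)-(g_3,1),\\
 R_{(1,1)}-R_{(1,\eps)}&=(g_2,1)+(g_2,\eps),\\
 R_{(1,1)}-R_{(1,\rho)}+R_{(1,\eps)}&=(g_3,1)+(g_3,\vartheta)+(g_3,\vartheta^2).
\end{aligned}$$
We take $\eta_\mu$ from this list.
\end{proof}

A Levi subgroup $\bM$ of a simple group has at most one component not of type
$A$, and in type $A$ the families are single uniform characters. So $\eta_\mu$
is also defined for unipotent characters $\mu$ of $M$, unless $\bM$ has type
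$G_2$, $F_4$ or $E_8$. Graph automorphisms fix every member of a family with
more than one element (\cite[Thm.~2.5]{Ma08}). Hence
\begin{equation}   \label{eq:conj}
 \text{$\mu$ is the only $N_H(\bM)$-conjugate of $\mu$ in its family.}
\end{equation}

\subsection{The classification of unipotent blocks}
In this subsection $\bH$ is simple of adjoint type and $F$ is a Frobenius map.
We count $\tw3D_4$ as exceptional. Let $e$ be the order of $q$ modulo $p$, or
modulo $4$ if $p=2$. The {\em series} of a unipotent $e$-cuspidal pair
$(\bM,\mu)$ is the set of constituents of $R_\bM^\bH(\mu)$. By
\cite[Thm.~3.2 and Prop.~3.15]{BMM} the series partition the unipotent
characters and are preserved by induction from $e$-split Levi subgroups.
Moreover, for $\xi$ in the series, ${}^*\!R_\bM^\bH(\xi)$ is a multiple of the
sum of the $N_H(\bM)$-conjugates of $\mu$.

Put $W=N_H(\bM,\mu)/M$ and $Z=Z(\bM)^F$. The pair has {\em central defect} if
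$\mu(1)_p=|M:Z|_p$. The next statement is taken from \cite[Thm.~4.4]{CE94},
\cite[Thm.~21.14]{CE}, \cite[Thm.~A and tables]{En00} and
\cite[Table~1]{BMM}. See \cite[\S2]{KM17} for a convenient summary.

\begin{thm}[Cabanes--Enguehard, Enguehard]   \label{thm:blocks}
 Each series lies in a single block. This gives a bijection between the classes
 of pairs of central defect and the unipotent blocks. Let $b$ correspond to
 $(\bM,\mu)$.
 \begin{enumerate}
  \item[\rm(a)] The defect groups of $b$ have order $|Z|_p|W|_p$. If $p=2$ and
   $\bM\ne\bH$, then $|W|$ is even.
  \item[\rm(b)] Let $H$ be classical. If $p=2$, then $\bM$ is a torus. If $p$
   is odd, then every unipotent character in $b$ lies in the series of
   $(\bM,\mu)$.
  \item[\rm(c)] Let $H$ be exceptional. If $\bM$ is not a torus and $p$ divides
   $|W|$, then either $p=3$, $\bM$ has type $D_4$ and $\bH$ has type $E_6$,
   $E_7$ or $E_8$, or else $p=2$, $\bM$ has type $E_6$ and $\bH$ has type $E_7$
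   or $E_8$.
 \end{enumerate}
\end{thm}

\subsection{Test characters}
Let $\psi$ be a unipotent character of $H$. Let $t\in H$ be the image of an
$F$-stable $p$-element of the simply connected cover of $[\bH,\bH]$, such that
$\bK=C_\bH^\circ(t)$ is a Levi subgroup. We allow $t=1$. A {\bf test character}
for $\psi$ on $K$ is a uniform character $\eta$ of $K$ such that
$[R_\bK^\bH(\eta),\psi]$ is prime to $p$. By Lemma~\ref{lem:brauer}, this says
that $R_\bK^\bH(\eta)$ has height zero in the block of $\psi$. We call $\eta$
{\bf pure} if the degrees of its constituents have a common $r$-part, which we
then denote by $\|\eta\|$.

\begin{prop}   \label{prop:test}
 Let $\bH$ be simple of adjoint type and $\psi$ a unipotent character of $H$.
 Then one of the following holds:
 \begin{enumerate}
  \item[\rm(a)] $\psi$ has a test character on $H$ which is a linear
   combination of $R_T^H$ with $|T|_p\ge p^{d(\psi)}$, and which is pure if
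   $p=2$;
  \item[\rm(b)] $\psi$ has two pure test characters $\eta_1,\eta_2$ on the same
   $K$ such that $\|\eta_2\|/\|\eta_1\|$ is at least $r$, and at least $r^2$ if
   $p$ is odd; or
  \item[\rm(c)] $\bH$ has type $G_2$, $F_4$ or $E_8$, and $\psi$ has defect
   zero.
 \end{enumerate}
\end{prop}

\begin{proof}
First let $H$ be a Suzuki or Ree group, with Weyl group $W_0$. The regular
character is a combination of Deligne--Lusztig characters, which gives
$$\frac{\psi(1)}{|H|_{r'}}=\frac1{|W_0|}\sum_{w\in W_0}
  \pm\frac{\langle R_{T_w}^H,\psi\rangle}{|T_w|}.$$
Suppose that $p\nmid|W_0|$. Then the $p$-adic valuation of some summand is at
most $-d(\psi)$. For that torus $T$ we have $|T|_p\ge p^{d(\psi)}$, and the
integer (\ref{eq:bracket}) is prime to $p$. So (a) holds. There remain
$\tw2G_2$ with $p=2$ and $\tw2F_4$ with $p=3$. Here every unipotent character
of positive defect is in the principal block (\cite{Fo},
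\cite[Bem.~1]{Ma90}). So either (c) holds, or (b) holds with $\eta_1=1$ and
$\eta_2=\St$.

Now let $F$ be a Frobenius map, and let the block $b$ of $\psi$ correspond to
$(\bM,\mu)$.

\smallskip
{\em Case 1: $p\nmid|W|$.} Assume that (c) fails. Then $\eta_\mu$ is defined,
and we put $\eta=R_\bM^\bH(\eta_\mu)$. This is a combination of $R_T^H$ with
$Z\le T\le M$, so $|T|_p\ge|Z|_p=p^{d(b)}$.

Let $\xi$ be in the series of $(\bM,\mu)$. Each conjugate of $\mu$ has central
defect, so it is the only unipotent character in its block of $M$. Thus, by
(\ref{eq:conj}), every constituent $\nu\ne\mu$ of $\eta_\mu$ satisfies
$$\langle R_\bM^\bH(\nu)^0,\xi\rangle=\langle\nu^0,{}^*\!R_\bM^\bH(\xi)\rangle
  =0.$$
Hence $[\eta,\xi]=\pm[R_\bM^\bH(\mu),\xi]$. This is prime to $p$, since
$R_\bM^\bH(\mu)$ lies in $b$ and its degree has $p$-part $|H:Z|_p$. So $\eta$
is a test character. If $p=2$, then $\bM=\bH$ and $\mu$ has defect zero. Then
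$n_\mu$ is odd by Lemma~\ref{lem:div}, so $\eta=\eta_\mu$ is pure. Thus (a)
holds.

\smallskip
In the other cases $p$ divides $|W|$, and we prove (b).

\smallskip
{\em Case 2: $\bM$ is a torus.} The characters $1$ and $\St$ occur in $R_M^H$
and have $p'$-degree, so they are test characters. We have $\St(1)\ge r^3$
except in type $A_1$, where $p=2$.

\smallskip
{\em Case 3: $H$ is classical and $\bM$ is not a torus.} Then $p$ is odd. In
the classical matrix group of the same type, $M$ corresponds to
$\GL_1(Q)^w\times Y$ (see \cite[\S3]{BMM}). Here $Y$ is a classical group,
$Q=\pm q^k\equiv1\pmod p$, and $\GL_w(-q^k)$ stands for $\GU_w(q^k)$. The group
$W$ has index at most $2$ in $C_m\wr\fS_w$ for some divisor $m$ of $2(p-1)$.
So $|W|_p=(w!)_p$ and $w\ge p$.

Let $\bK$ be the $e$-split Levi subgroup corresponding to $\GL_w(Q)\times Y$.
It is the connected centraliser of a central element $t$ of order $p$ of the
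first factor. In types $A$ and $\tw2A$ the prime $p$ does not divide $q-1$,
respectively $q+1$, because $\bM$ is not a torus; so $t$ has determinant $1$.
As $p$ is odd, $t$ lifts to the simply connected group in all types.

Let $\sigma$ be the trivial or the Steinberg character of $\GL_w(Q)$. Then
$R_\bK^\bH(\sigma\otimes\mu)$ lies in $b$. It has height zero, because
$|K:M|_p=(w!)_p=|W|_p$. For the other constituents $\nu$ of $\eta_\mu$, the
virtual character $R_\bK^\bH(\sigma\otimes\nu)$ lies in a different series by
(\ref{eq:conj}), and so outside $b$ by Theorem~\ref{thm:blocks}(b). Therefore
$1\otimes\eta_\mu$ and $\St\otimes\eta_\mu$ are test characters on $K$. They
are pure, with ratio $|Q|^{w(w-1)/2}\ge r^3$.

\smallskip
{\em Case 4: $(\bM,\mu)$ is as in Theorem~{\rm\ref{thm:blocks}(c)}.} Suppose
that $e=1$. Let $\psi_1,\psi_2$ be the members of the series that correspond to
the trivial and the sign character of $W$. By \cite[13.9]{Ca} both have height
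zero, and $\psi_2(1)/\psi_1(1)$ equals $q^{12},q^{27},q^{60}$ in the three
cases with $p=3$, and $q^9,q^{30}$ in the two cases with $p=2$.

If $p=3$, then $\psi_i$ lies in a family of four characters, and the other
three are in the principal series. If $p=2$, then $\psi_i$ has a label
$(g_3,\vartheta^{\pm1})$. The other two constituents of $\eta_{\psi_i}$ are
then the complex conjugate of $\psi_i$ and a principal series character. In
either case the other constituents belong to different pairs of central defect,
so they lie outside $b$. Thus $\eta_{\psi_1}$ and $\eta_{\psi_2}$ are pure test
characters as required. For $e=2$ the same applies with $q$ replaced by $-q$,
by Ennola duality (\cite[Thm.~3.3]{BMM}).
\end{proof}

\section{Blocks of groups of Lie type}

Let $\bG$ be connected reductive with simple derived subgroup, in
characteristic $r$, and let $F$ be a Steinberg endomorphism. Let $\bG^*$ be a
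dual group. For semisimple $s\in G^*$ we denote the Lusztig series of $s$ by
$\cE(G,s)$. We begin with the defining characteristic.

\begin{prop}   \label{prop:def}
 Let $\bG$ be simply connected, $G$ quasi-simple and $p=r$. Then every block of
 positive defect of $G$, or of a central quotient of $G$, has two height zero
 characters of different degrees.
\end{prop}

\begin{proof}
As $Z(G)$ is a $p'$-group, it suffices to treat $G$. By \cite{Hum} such a block
has full defect, and consists of all characters other than $\St$ over some
$\nu\in\Irr(Z(G))$. If $\nu=1$, the squares of the degrees over $\nu$ add up to
a multiple of $p$. So there is a non-trivial character of $p'$-degree over
$\nu$, and it is non-linear because $G$ is perfect.

Now let $\nu\ne1$. The group $\SL_2(q)$ has faithful characters of degrees
$q-1$ and $q+1$, so assume that the rank is at least $2$. Since $\nu$ extends
to every maximal torus of $G$, every maximal torus of $G^*$ contains an element
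$s\ne1$ whose series lies over $\nu$. This series contains a character of
degree $|G^*:C_{G^*}(s)|_{p'}$ (\cite{Lu88}). So it is enough to find two such
elements, and a prime $\ell\ne p$ dividing just one of their centraliser
orders.

Let $h\ge3$ be maximal such that the cyclotomic polynomial $\Phi_h$ divides the
order polynomial of $G$. We have $(q,h)\ne(2,6)$, as $G$ is quasi-simple with
non-trivial centre. So there is a primitive prime divisor $\ell$ of $q^h-1$.
Take the first element in a torus of order divisible by $\ell$, and the second,
$s$, in a maximally split torus $T^*$. The order of $T^*$ divides a power of
$q^2-1$. So does the index of $C_{\bG^*}^\circ(s)^F$ in $C_{G^*}(s)$, which
divides $|Z(G)|$. It remains to see that the number $h$ is smaller for each
$F$-simple factor of $C_{\bG^*}^\circ(s)$ than for $\bG$.

Let $\Sigma$ be the root system of $\bG^*$ with respect to $\bT^*$, and let $F$
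act on $V=\RR\Sigma$ as $q\phi$. Let $\Psi\subsetneq\Sigma$ be the root system
of the factor, and put $U=(\RR\Psi)^\phi$. The two numbers are the twisted
Coxeter numbers $h=|\Sigma|/\dim V^\phi$ and $h'=|\Psi|/\dim U$ (see
\cite{Sp}). For a root $\alpha$, let $\pi_\alpha$ be the orthogonal projection
of $V^\phi$ onto $\RR(\alpha+\phi\alpha)$. The relative Weyl groups, generated
by the reflections $1-2\pi_\alpha$, are irreducible on $V^\phi$ and on $U$. So
$\sum_{\alpha\in\Sigma}\pi_\alpha$ acts as $h$ on $V^\phi$, and
$\sum_{\alpha\in\Psi}\pi_\alpha$ acts as $h'$ on $U$. Thus $h'\le h$, with
equality only if $\pi_\alpha(U)=0$ for all $\alpha\notin\Psi$. But then $U$
would be invariant under all the reflections, forcing $U=V^\phi$ and
$\Psi=\Sigma$.
\end{proof}

From now on let $p\ne r$. By Brou\'e--Michel and Hiss (see
\cite[Thm.~9.12]{CE}), every block of $G$ meets $\cE(G,s)$ for some semisimple
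$p'$-element $s\in G^*$.

Suppose that $Z(\bG)$ is connected. For semisimple $x\in G^*$ the group
$\bK=C_{\bG^*}(x)$ is then connected. Lusztig's Jordan decomposition
(\cite[Thm.~4.23]{Lu84}) is a bijection $J_x$ from the unipotent characters of
$K$ to $\cE(G,x)$, which we extend linearly. It satisfies
$$J_x(R_{T^*}^K)=\eps_\bG\eps_\bK\,R_\bT^\bG(\hat x)\qquad\text{and}\qquad
  J_x(\psi)(1)=|G^*:K|_{r'}\,\psi(1),$$
where $(\bT,\hat x)$ is dual to $(\bT^*,x)$, and $\eps_\bG,\eps_\bK$ are the
usual signs. So $J_x$ preserves both defects and $r$-parts of degrees. The
following lemma is our substitute for a Jordan decomposition of blocks.

\begin{lem}   \label{lem:transfer}
 Let $Z(\bG)$ be connected, $s\in G^*$ a semisimple $p'$-element and
 $\bH=C_{\bG^*}(s)$. Let $\chi=J_s(\psi)$ lie in the block $B$. If $\eta$ is a
 test character for $\psi$ on $K=C_H(t)$, then $J_{st}(\eta)$ has height zero
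 in $B$.
\end{lem}

\begin{proof}
Let $\bT^*$ be an $F$-stable maximal torus of $\bK=C_{\bG^*}(st)$. In the
expansion (\ref{eq:d1}) of $R_\bT^\bG(\hat s\hat t)^0$, only the term
$R_\bT^\bG(\hat s)$ meets $\cE(G,s)$. Comparing with (\ref{eq:bracket}) we get
$$[R_\bT^\bG(\hat s\hat t),\chi]=\frac{|G|}{\chi(1)}\cdot
  \frac{\langle R_\bT^\bG(\hat s),\chi\rangle}{|T|_p}
  =\eps_\bG\eps_\bH\,|G^*:H|_r\,[R_{T^*}^H,\psi].$$
By linearity and the transitivity of Lusztig induction,
$$[J_{st}(\eta),\chi]=\pm|G^*:H|_r\,[R_\bK^\bH(\eta),\psi].$$
This is prime to $p$, so Lemma~\ref{lem:brauer} applies.
\end{proof}

\begin{thm}   \label{thm:cross}
 Let $Z(\bG)$ be connected, $p\ne r$, and $B$ a $p$-block of $G$. Then either
 $\Irr(B)=\Irr_0(B)$, or $\Irr_0(B)$ contains two characters, both trivial on
 $Z(\bG)^F_p$, whose degrees have different $r$-parts.
\end{thm}

\begin{proof}
Let $s$ be a semisimple $p'$-element such that $B$ meets $\cE(G,s)$, and put
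$\bH=C_{\bG^*}(s)$. Choose $\chi=J_s(\psi)$ of maximal defect in
$\Irr(B)\cap\cE(G,s)$. The central character of a series $\cE(G,x)$ depends
only on $x$ modulo $[\bG^*,\bG^*]$. So for $t$ as in the definition of test
characters, all of $\cE(G,st)$ is trivial on $Z(\bG)^F_p$.

Write $(\bH/Z(\bH))^F=H_1\times\cdots\times H_k$, where each $H_i$ is the group
of fixed points of a simple adjoint group. Correspondingly
$\psi=\psi_1\otimes\cdots\otimes\psi_k$. Orders, degrees and multiplicities are
multiplicative, so (\ref{eq:bracket}) gives
$$[R_T^H,\psi]=|Z^\circ(\bH)^F|_{p'}\,\prod_i\,[R_{T_i}^{H_i},\psi_i].$$
Hence a tensor product of test characters for the $\psi_i$ is a test character
for $\psi$. We apply Proposition~\ref{prop:test} to each $\psi_i$.

Suppose that some $\psi_i$ satisfies (c). The root systems $G_2$, $F_4$ and
$E_8$ are not proper subsystems of an irreducible one, so $\bH=\bG^*$. Then
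$\chi$ has defect zero as a character of $G/Z(\bG)^F_p$, and we are done by
Lemma~\ref{lem:cliff}(b).

Next suppose that every $\psi_i$ satisfies (a); this includes the case $k=0$.
Then $\psi$ has a test character $\eta$ on $H$ that involves only tori with
$|T|_p\ge p^{d(\psi)}$. By Lemma~\ref{lem:transfer}, $J_s(\eta)$ has height
zero in $B$. So $\cE(G,s)$ meets $\Irr_0(B)$, and our choice of $\chi$ gives
$d(B)=d(\chi)=d(\psi)$. Now let $\chi'\in\Irr(B)$ be arbitrary. By
Lemma~\ref{lem:brauer} we have $[J_s(\eta),\chi']\ne0$. So by (\ref{eq:d1}),
$\chi'$ occurs in $R_\bT^\bG(\hat s\hat z)$ for one of these tori and some
$z\in T^*$. Lemma~\ref{lem:div}, applied in $C_{\bG^*}(sz)$, yields
$$p^{d(\chi')}\ge|T|_p\ge p^{d(B)}.$$
Thus $\chi'$ has height zero.

Finally suppose that $\psi_1$, say, satisfies (b), with test characters
$\eta_1,\eta_2$. For $i>1$ we choose a test character for $\psi_i$ as follows.
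If $p=2$, or if $\psi_i$ satisfies (b), take a pure one. Otherwise take one
supported on a single family, which is possible because $[\;\cdot\;,\psi_i]$ is
additive. By Lemma~\ref{lem:fam}(a) the latter is also pure, unless $H_i$ has
type $E$. (In a Suzuki group the degrees are constant on families.) At most one
factor has type $E$, and there the $r$-parts vary by a factor of at most $r$.

Let $\eta'$ be the tensor product of the chosen characters. By
Lemma~\ref{lem:transfer}, for $j=1,2$ the virtual character
$J_{st}(\eta_j\otimes\eta')$ has a constituent $\chi_j\in\Irr_0(B)$. The ratio
$\chi_2(1)_r/\chi_1(1)_r$ is at least $r$ if $p=2$, and at least $r^2/r$ if $p$
is odd.
\end{proof}

\begin{cor}   \label{cor:cross}
 Let $\bG_0$ be simple and simply connected, and $p\ne r$. Then $(*)$ holds for
 every $p$-block of a central quotient of $G_0$.
\end{cor}

\begin{proof}
Let $B_0$ be the block of $G_0$ containing the given one. Choose a regular
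embedding $\bG_0\le\bG$, with $\bG=\bG_0$ if the centre is trivial, and a block
$B$ of $G$ covering $B_0$. We apply Theorem~\ref{thm:cross} and
Lemma~\ref{lem:cliff}. If all characters in $B$ have height zero, then so do
those in $B_0$ and in the given block. Otherwise, the two characters of the
theorem lie over height zero characters of $B_0$ that are trivial on
$Z(G_0)_p$. Their degrees still have different $r$-parts, since $|G:G_0|$ is
prime to $r$.
\end{proof}

\section{Alternating and sporadic groups}

We refer to \cite{Ol} for the characters and blocks of $\fS_n$ and $2.\fS_n$.
A block of $\fS_n$, or for odd $p$ a spin block of $2.\fS_n$, is determined by
a core $\kappa$ when its weight $w$ is positive. Its defect groups have order
$(pw)!_p=p^w(w!)_p$.

\begin{prop}   \label{prop:alt}
 Condition $(*)$ holds for all blocks of $\fA_n$, $n\ge5$, and for all
 $2$-blocks of $2.\fA_n$.
\end{prop}

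\begin{proof}
Let $B$ be a block of $\fA_n$, covered by a block of $\fS_n$ with core $\kappa$
and weight $w$. If $w\le1$, then $B$ has defect at most $1$, and defect zero
when $p=2$. By Lemma~\ref{lem:cliff}(b) it thus suffices to find two height
zero degrees in $B$ when $w\ge2$.

A partition $\lambda$ with $\beta$-set $X$ labels a character of degree
$n!/h(\lambda)$, where
$$h(\lambda)=\prod_{x\in X}x!\Big/\prod_{x>y\text{ in }X}(x-y).$$
Replacing $x$ by $x+p$ multiplies this by
$$\frac{(x+p)!}{x!}\prod_{y\ne x}\frac{|x-y|}{|x+p-y|}.$$
If the elements $y\equiv j\pmod p$ are $j,j+p,\ldots,c$, their contribution
telescopes to $|x-c|/(x+p-j)$. For an empty class read $c=j-p$. Taken over
$0\le j<p$, these denominators cancel $(x+p)!/x!$.

Take a $\beta$-set of $\kappa$ meeting all residue classes, and let
$c_1<\cdots<c_p$ be its largest elements in these classes. Let $\lambda_i$ be
obtained by raising $c_i$ to $c_i+pw$. In $w$ steps we get
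$$h(\lambda_i)=h(\kappa)\,p^w\,w!\,\prod_{k=0}^{w-1}\prod_{j\ne i}
  |c_i-c_j+kp|.$$
So every $\lambda_i$ labels a height zero character. As $w\ge2$, a comparison
factor by factor gives $h(\lambda_p)>h(\lambda_{p-1})$. The $p$-quotient of
$\lambda_i$ has a single non-empty component, equal to $(w)$, so $\lambda_i$ is
not self-conjugate. The two characters therefore restrict irreducibly to
$\fA_n$, and Lemma~\ref{lem:cliff}(a) finishes the proof.
\end{proof}

The same computation deals with the spin blocks.

\begin{prop}   \label{prop:spin}
 Condition $(*)$ holds for the faithful $p$-blocks of $2.\fA_n$, for $p$ odd
 and $n\ge5$.
\end{prop}

\begin{proof}
Take a covering block of $2.\fS_n$, with core $\kappa$ and weight $w$. We may
assume that $w\ge2$. A partition $\lambda$ into $l$ distinct parts labels
characters of $2.\fA_n$ of degree
$$2^{\lfloor(n-l-1)/2\rfloor}\,\frac{n!}{\bar h(\lambda)},\qquad
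  \text{where }\ \bar h(\lambda)=\prod_{x\in\lambda}x!
  \prod_{x>y\text{ in }\lambda}\frac{x+y}{x-y}.$$
If $\kappa$ is empty, take $(n)$ and $(n-1,1)$. For these $n!/\bar h$ equals
$1$ and $n-2>2$, so the degrees are distinct and prime to $p$.

Now let $\kappa\ne\emptyset$ and put $m=(p-1)/2$. No part of $\kappa$ is
divisible by $p$. For $1\le j\le m$, the parts congruent to $\pm j$ form an
initial segment of one of the two residue classes. Record its largest element,
or $-j$ if it is empty. Call the resulting numbers $c_1<\cdots<c_m$, and put
$f_j(x)=|x-c_j|\,(x+p+c_j)$.

Telescoping as before, we find that raising a part $x\ge0$ to $x+p$ multiplies
$\bar h$ by $(x+p)\prod_jf_j(x)$, where the $c_j$ are computed from the other
parts. Let $\lambda_0$ be obtained from $\kappa$ by adding the part $pw$. For
$c_i>0$, let $\lambda_i$ be obtained by raising $c_i$ to $c_i+pw$. Then
$$\begin{aligned}
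 \bar h(\lambda_0)&=\bar h(\kappa)\,p^w\,w!\prod_{k=0}^{w-1}\prod_jf_j(kp),\\
 \bar h(\lambda_i)&=\bar h(\kappa)\,p^w\,w!\prod_{k=0}^{w-1}
   (c_i+kp+p)(2c_i+kp)\prod_{j\ne i}f_j(c_i+kp).
\end{aligned}$$
So all these partitions label height zero characters.

If $m\ge2$ and $c_{m-1}>0$, then $\bar h(\lambda_m)>\bar h(\lambda_{m-1})$
factor by factor, and the two partitions have the same length. Otherwise $f_j$
is increasing on $x\ge0$ for every $j<m$, whence
$$\frac{\bar h(\lambda_m)}{\bar h(\lambda_0)}\ge
  \prod_{k=0}^{w-1}\frac{2c_m+kp}{|c_m-kp|}>2.$$
The extra part of $\lambda_0$ costs at most a factor $2$ in the degree. In both
cases the degrees differ, and Lemma~\ref{lem:cliff}(a) applies.
\end{proof}

Only finitely many groups are left.

\begin{prop}   \label{prop:spor}
 Condition $(*)$ holds for all blocks of the quasi-simple group $G$ if $G/Z(G)$
 is sporadic or $\tw2F_4(2)'$, or if $G$ is an exceptional covering group.
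\end{prop}

\begin{proof}
Suppose that $Z(G)_p$ is not cyclic. The list of Schur multipliers in
\cite{Atl} shows that $p$ is then the defining characteristic, and that
Proposition~\ref{prop:def} applies to $G/Z(G)_p$. We conclude by
Lemma~\ref{lem:cliff}(b).

Otherwise, after factoring out the kernel of the central character of the block
on $Z(G)_{p'}$, we may assume that $Z(G)$ is cyclic. The character table of $G$
is then in \cite{Atl}. Sorting the characters into blocks by their central
characters and comparing degrees, one finds that no EHZD block has a character
of positive height. This is the inspection of tables reported in
\cite[\S9]{MN}.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\end{document}
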